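\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CIFS}{\mathrm{CIFS}}
\newcommand{\HIFS}{\mathrm{HIFS}}
\newcommand{\CFR}{\mathrm{CFR}}
\newcommand{\FSR}{\mathrm{FSR}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\RAH}{\mathrm{RAH}}
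\newcommand{\NPHH}{\mathrm{NPHH}}

\begin{document}

\title[Classification of Analytic Families of Holomorphic IFSs]
{A Short Proof of the Classification of Analytic Families of Holomorphic Iterated Function Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roy, Sumi and Urba\'nski which divides $\lambda$-continuous analytic families of holomorphic iterated function systems into eight types. We also reprove the real analyticity of the pressure on which it rests. After a rank-one term is subtracted from the transfer operator, the pressure is given by a simple root of one scalar power series equation. The classification then follows from the implicit function theorem and Jensen's inequality. No conformal or invariant measures, spectral gap, perturbation theory of eigenvalues or variational principle are used.
\end{abstract}

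\maketitle

\section{Introduction}

An iterated function system (IFS) is a collection of contractions of a compact set. Infinite compositions of these contractions produce a limit set, whose size is governed by the pressure function. For infinite conformal systems, Mauldin and Urba\'nski~\cite{MU} showed that the Hausdorff dimension of the limit set is the first exponent at which the pressure is non-positive. The pressure of such a system may jump from $+\infty$ to a finite value, and so need not have a zero. This leads to a division of systems into cofinitely regular, other strongly regular, critically regular and irregular ones.

Ruelle~\cite{Rue} proved that the dimension of a hyperbolic Julia set is a real-analytic function of the parameter, and Ransford~\cite{Ran} proved that it is subharmonic. Families of infinite IFSs were considered by Baribeau and Roy~\cite{BR} and by Roy and Urba\'nski~\cite{RU}. The latter introduced the $\lambda$-topology and found families in which real analyticity breaks down. Roy, Sumi and Urba\'nski then determined everything that can happen in an analytic family which is continuous in that topology. Their classification into eight types, Theorem~5.2 in~\cite{RSU}, is the subject of this paper.

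The proof in~\cite{RSU} has two parts. The first is the real analyticity of the pressure. It uses the Ruelle--Perron--Frobenius theorem for infinite alphabets~\cite{gdms}, which makes the exponential of the pressure a simple isolated eigenvalue of a transfer operator. A series of lemmas places this operator in a holomorphic family, and the Kato--Rellich theorem is applied. The second part takes from~\cite{RU} the theorems on continuity, real analyticity and non-harmonicity of the dimension, and uses the variational principle. Other approaches to analyticity are known for compact systems. Rugh~\cite{Rugh} combines a cone contraction with an implicit function theorem in a Banach space. Giulietti, Kloeckner, Lopes and Marcon~\cite{GKLM} also avoid Kato's theory, but they assume the Ruelle--Perron--Frobenius theorem with a spectral gap.

Our aim is to prove both the analyticity theorem and the classification, under their original hypotheses, without this machinery. Let $\cL$ be the transfer operator, fix a point $o$ in the coding space, and put $\cR f=\cL f-\e\,(\cL f)(o)$ for an explicit $\e>0$. We show by pointwise inequalities that the power series
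\[
\sum_{n\ge0}(\cR^n1)(o)\,z^n
\]
has positive coefficients, converges beyond $z=e^{-P}$, and equals $1/\e$ at $z=e^{-P}$, where $P$ is the pressure. The scalar implicit function theorem then gives the analyticity of $P$, and of the dimension too. The classification reduces to one further fact: if the dimension is pluriharmonic near one regular parameter, then all the systems are regular and have the same dimension. Besides textbook analysis, we rely only on the basic facts about a single system that are recalled from~\cite{MU} in section~\ref{single}. No result of~\cite{RU} or~\cite{RSU} is used.

Several of the ideas have earlier sources. Splitting off a rank-one operator to obtain a scalar equation for the leading eigenvalue is the regeneration method of Nummelin~\cite{Num} and Ney and Nummelin~\cite{NN}. For a recent operator version, see Chino, Kinjo and Oizumi~\cite{CKO}. That method assumes a minorization of the kernel, which fails here because the measures $f\mapsto\cL^nf(\om)$ are mutually singular for distinct $\om$. In its place we subtract constants from functions with Lipschitz logarithm, as in the coupling arguments of Zweim\"uller~\cite{Zw} and of Korepanov, Kosloff and Melbourne~\cite{KKM}. The first half of the proof of Lemma~\ref{key} is adapted from section~3 of~\cite{KKM}. There a reference measure is given and the leading eigenvalue is $1$. We replace the integral by evaluation at a point, and conservation of mass by a pointwise comparison, so that no eigenmeasure has to be constructed first. Finally, the superharmonicity of the reciprocal of the dimension, which underlies Lemma~\ref{rigid}, goes back to~\cite{Ran}. It is used to exclude harmonicity in~\cite{RU} and~\cite{SU}.

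Sections~\ref{single} and~\ref{families} contain the preliminaries on single systems and on families. In section~\ref{pressure} we prove a mean value inequality for the pressure and its real analyticity. In section~\ref{classification} we deduce the classification.

\section{Preliminaries on Holomorphic Systems}\label{single}

Let $X\subset\C$ be a non-empty compact connected set which is the closure of its interior and satisfies the cone condition of~\cite{MU}. Let $I=\N$. We write $\CIFS(X)$ for the set of conformal IFSs on $X$ with alphabet $I$. Its subset $\HIFS(X)$ consists of the systems $\Phi=\{\varphi_i:X\to X\}_{i\in I}$ with the following properties:
\begin{itemize}
\item the maps $\varphi_i$ have a common Lipschitz constant $s\in(0,1)$, called a contraction ratio;
\item they send the interior of $X$ to pairwise disjoint subsets of itself;
\item they extend to univalent maps of a connected open set $V\supset X$ into $V$.
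\end{itemize}

For $\tau\in I^n$, put $\varphi_\tau=\varphi_{\tau_1}\circ\dots\circ\varphi_{\tau_n}$. Let $I^\infty$ be the space of infinite words, $\sigma$ the shift, and $|\om\wedge\tau|$ the length of the longest common prefix of $\om$ and $\tau$. Then $d_s(\om,\tau)=s^{|\om\wedge\tau|}$ is a metric of diameter $1$ on $I^\infty$. We fix a word $o\in I^\infty$ once and for all. The coding map $\pi(\om)=\lim_n\varphi_{\om_1\dots\om_n}(x)$ does not depend on $x\in X$ and satisfies
\begin{equation}\label{coding}
\pi(i\om)=\varphi_i(\pi(\om)),\qquad
|\pi(\om)-\pi(\tau)|\le\diam(X)\,d_s(\om,\tau).
\end{equation}
The Hausdorff dimension of the limit set $\pi(I^\infty)$ is denoted by $h$.

By Koebe's distortion theorem, there is a constant $D=D(X,V)$ such that every univalent map $\varphi:V\to\C$ satisfies
\begin{equation}\label{koebe}
\bigl|\log|\varphi'(x)|-\log|\varphi'(y)|\bigr|\le D\,\frac{|x-y|}{\diam(X)}\le D,
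\qquad x,y\in X.
\end{equation}
Indeed, $|\varphi''/\varphi'|\le4/\operatorname{dist}(\cdot,\partial V)$, and $x$ and $y$ can be joined by a path of length $O(|x-y|)$ inside a fixed compact subset of $V$.

Let $\|\cdot\|$ be the supremum norm over $X$. The pressure at $t\ge0$ is
\[
P(t)=\lim_{n\to\infty}\frac1n\log\sum_{\tau\in I^n}\|\varphi_\tau'\|^t\in(-\infty,\infty].
\]
The sums $a_n$ in this formula are submultiplicative. The sums $b_n$ formed with $\min_X|\varphi_\tau'|$ in place of $\|\varphi_\tau'\|$ are supermultiplicative. Together with (\ref{koebe}), this gives $b_n\le e^{nP(t)}\le a_n\le e^{tD}b_n$. Hence
\begin{equation}\label{growth}
e^{-tD}e^{nP(t)}\le\sum_{\tau\in I^n}|\varphi_\tau'(x)|^t\le e^{tD}e^{nP(t)},
\qquad x\in X,\ n\ge1.
\end{equation}
Since $\|\varphi_i'\|\le s$, we also have
\begin{equation}\label{slope}
P(t+u)\le P(t)+u\log s,\qquad u\ge0.
\end{equation}

Put $\Fin(\Phi)=\{t\ge0:P(t)<\infty\}$ and $\theta=\inf\Fin(\Phi)$. We recall from~\cite{MU} that $\theta\le2$, that $P:[\theta,\infty)\to(-\infty,\infty]$ is continuous, and that
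\begin{equation}\label{bowen}
h=\inf\{t\ge0:P(t)\le0\}.
\end{equation}
In particular $P(h)\le0$. Since $P(0)=\infty$, it follows that $h>0$.

The system is called regular if $P$ has a zero. By (\ref{slope}) and (\ref{bowen}), this zero is $h$. The four standard classes of systems are determined by the value $P(\theta)$ (see~\cite{MU}), and the following table may be taken as their definition.
\[
\begin{array}{llll}
\CFR&\text{cofinitely regular}&P(\theta)=\infty&h>\theta\\
\FSR&\text{strongly, not cofinitely, regular}&0<P(\theta)<\infty\quad&h>\theta\\
\CR&\text{critically regular}&P(\theta)=0&h=\theta\\
\IR&\text{irregular}&P(\theta)<0&h=\theta
\end{array}
\]
The last column follows from (\ref{bowen}). The regular systems are those in the first three rows.

\section{Preliminaries on Analytic Families}\label{families}

\begin{dfn}\label{analytic}
Let $\Ga$ be a connected complex manifold of finite dimension $m$. A family $\{\Phi^\g\}_{\g\in\Ga}$ in $\HIFS(X)$ is analytic if every $\g_0\in\Ga$ has a neighborhood $\Ga_0$, and an associated bounded connected open set $V_0\supset X$, such that for every $i\in I$:
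\begin{itemize}
\item $\varphi_i^\g$ extends to a univalent map of $V_0$ into $V_0$ for all $\g\in\Ga_0$; and
\item $(\g,x)\mapsto\varphi_i^\g(x)$ is holomorphic on $\Ga_0\times V_0$.
\end{itemize}
\end{dfn}

We write $\pi_\g$, $P(\g,t)$ and $h(\g)$ for the objects attached to $\Phi^\g$. The single constant $D=D(X,V_0)$ serves in (\ref{koebe}) and (\ref{growth}) for all $\g\in\Ga_0$.

For local questions we use coordinates in which $\g_0=0$ and the unit polydisk lies in $\Ga_0$. If $q$ is holomorphic on that polydisk, then Schwarz's lemma gives
\begin{equation}\label{schwarz}
|q(\g)-q(0)|\le2\sup|q|\cdot\max_j|\g_j|.
\end{equation}

\begin{lem}\label{holo}
In an analytic family, the systems have a common contraction ratio near each parameter. For all $\tau\in I^n$ and $\om\in I^\infty$, the function $\g\mapsto(\varphi_\tau^\g)'(\pi_\g(\om))$ is holomorphic and has no zeros.
\end{lem}

\begin{proof}
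For the first claim, apply (\ref{schwarz}) to the quotients $(\varphi_i^\g(x)-\varphi_i^\g(y))/(x-y)$, where $x\ne y$ lie in $X$. They are bounded by $1$, and at $\g=0$ by a contraction ratio of $\Phi^0$. It follows that the limit defining $\pi_\g(\om)$ is locally uniform in $\g$, and hence holomorphic. Since $\varphi_\tau^\g(x)$ is holomorphic in $(\g,x)$ and univalent in $x$, the second claim follows.
\end{proof}

The hypothesis under which the pressure is shown to be analytic in~\cite{RSU} is the following.
\begin{itemize}
\item[(B)] For each $\g_0\in\Ga$, the functions
\[
\kappa_\om(\g)=\frac{(\varphi_{\om_1}^\g)'(\pi_\g(\sigma\om))}
{(\varphi_{\om_1}^{\g_0})'(\pi_{\g_0}(\sigma\om))},\qquad\om\in I^\infty,
\]
are uniformly bounded on some neighborhood of $\g_0$.
\end{itemize}

We now recall the $\lambda$-topology of~\cite{RU}. For $\Phi,\Psi\in\CIFS(X)$, let
\[
\Delta(\Phi,\Psi)=\sup_{i\in I}\bigl|\log\|\varphi_i'\|-\log\|\psi_i'\|\bigr|\in[0,\infty].
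\]
A sequence $\Phi^n$ is $\lambda$-convergent to $\Phi$ if $\|\varphi_i^n-\varphi_i\|+\|(\varphi_i^n)'-\varphi_i'\|\to0$ for each $i$ and $\limsup_n\Delta(\Phi^n,\Phi)<\infty$. The closed sets are those which contain the limits of their $\lambda$-convergent sequences. We call a family $\lambda$-continuous if $\g\mapsto\Phi^\g$ is continuous for this topology.

\begin{lem}\label{lambda}
Every $\lambda$-continuous analytic family satisfies {\rm(B)}.
\end{lem}

\begin{proof}
By (\ref{koebe}), we have $\log|\kappa_\om(\g)|\le D+\Delta(\Phi^\g,\Phi^{\g_0})$. So if (B) fails at $\g_0$, there are $\g_n\to\g_0$ with $\Delta(\Phi^{\g_n},\Phi^{\g_0})\ge n$. The set $E=\{\Phi^{\g_n}:n\ge1\}$ does not contain $\Phi^{\g_0}$.

Consider a $\lambda$-convergent sequence $\Phi^{\g_{n_k}}$ in $E$. If $n_k\to\infty$, its limit is $\Phi^{\g_0}$, because each $\varphi_i^\g(x)$ is continuous in $\g$. This is impossible, as $\Delta(\Phi^{\g_{n_k}},\Phi^{\g_0})\to\infty$. Hence some index occurs infinitely often, and the limit lies in $E$. Thus $E$ is closed. Its preimage in $\Ga$ is then a closed set which contains every $\g_n$ but not $\g_0$, a contradiction.
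\end{proof}

\section{The Pressure in an Analytic Family}\label{pressure}

We begin with a mean value inequality in which the exponent may vary along with the parameter. We write $\mu$ for normalized Haar measure, both on the unit circle $\T$ and on the torus $\T^m$.

\begin{lem}\label{mean}
Let $\Ga_0$ be as in Definition~\ref{analytic}, and let $\xi\mapsto\g(\xi)\in\Ga_0$ be holomorphic near the closed unit disk. Let $t>0$ and $p$ be continuous real functions on $\T$ such that $P(\g(\xi),t(\xi))\le p(\xi)$. Then
\[
P(\g(0),t_*)\le t_*\int_\T\frac pt\,d\mu,
\qquad\text{where }\ t_*=\Bigl(\int_\T\frac{d\mu}t\Bigr)^{-1}.
\]
\end{lem}

\begin{proof}
Let $\nu$ be the probability measure $(t_*/t)\,\mu$. By Lemma~\ref{holo}, the functions $u_\tau(\xi)=\log|(\varphi_\tau^{\g(\xi)})'(\pi_{\g(\xi)}(o))|$ are harmonic, so $t_*u_\tau(0)=\int tu_\tau\,d\nu$. Jensen's inequality and (\ref{growth}) give
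\[
e^{-n\int p\,d\nu}\sum_{\tau\in I^n}e^{t_*u_\tau(0)}
\le\int\sum_{\tau\in I^n}e^{tu_\tau-np}\,d\nu\le e^{D\max t}.
\]
Take $n$-th roots and let $n\to\infty$, using (\ref{growth}) on the left.
\end{proof}

\subsection{Analyticity from a Scalar Equation}

The next theorem contains the analyticity theorem of~\cite{RSU}, which concerns a fixed exponent $t$.

\begin{thm}\label{realanalytic}
Let $\{\Phi^\g\}_{\g\in\Ga}$ be an analytic family satisfying {\rm(B)}. Then $\Fin=\Fin(\Phi^\g)$, and hence $\theta=\inf\Fin$, does not depend on $\g$. For every $t\in\Fin$, the function $P(\cdot,t)$ is real-analytic on $\Ga$. Moreover, $P$ is jointly real-analytic on $\Ga\times(\theta,\infty)$.
\end{thm}

The proof needs two lemmas. Fix $\g_0=0$ in local coordinates. We apply Lemma~\ref{holo}, and also (\ref{schwarz}) with $q=\kappa_\om$. After rescaling the coordinates, we may assume that the following hold on a neighborhood $U\subset\Ga_0$ of the closed unit polydisk: the systems have a common contraction ratio $s$, and $|\kappa_\om-1|\le1/2$ for all $\om$.

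Let $\cH$ be the Banach algebra of complex Lipschitz functions on $(I^\infty,d_s)$, with the norm $\|f\|_\cH=\|f\|_\infty+\Lip(f)$. A map from an open subset of $\R^k$ to a complex Banach space is called real-analytic if it extends locally to a holomorphic map on an open subset of $\C^k$. Products, exponentials and inverses in a Banach algebra preserve this property. For $\g\in U$, put
\[
r_i=\|(\varphi_i^0)'\|,\qquad
g_\g(\om)=\log|(\varphi_{\om_1}^\g)'(\pi_\g(\sigma\om))|-\log r_{\om_1}.
\]

\begin{lem}\label{potential}
The map $\g\mapsto g_\g\in\cH$ is bounded on $U$ and real-analytic on the open unit polydisk.
\end{lem}

\begin{proof}
By (\ref{koebe}) we have $|g_0|\le D$. Since $g_\g(\om)=g_0(\om)+\log|\kappa_\om(\g)|$, we get $|g_\g|\le D+\log2$. If $\om_1=\tau_1$, then (\ref{coding}) and (\ref{koebe}) give $|g_\g(\om)-g_\g(\tau)|\le Ds^{-1}d_s(\om,\tau)$. If $\om_1\ne\tau_1$, then $d_s(\om,\tau)=1$. Hence $M=\sup_U\|g_\g\|_\cH$ is finite.

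For each $\om$, the function $\g\mapsto g_\g(\om)$ is pluriharmonic by Lemma~\ref{holo}. It is therefore the real part of a power series which converges uniformly on the closed unit polydisk. Thus
\[
g_\g(\om)=g_0(\om)+\sum_{k\ne0}\Bigl(c_k(\om)\g^k+\overline{c_k(\om)}\,\bar\g^k\Bigr),
\qquad c_k(\om)=\int_{\T^m}g_\xi(\om)\,\xi^{-k}\,d\mu(\xi),
\]
where $k$ runs over the multi-indices with non-negative entries. The integral formula shows that $\|c_k\|_\cH\le M$. So the series converges in $\cH$ on the open unit polydisk. Replacing $\bar\g$ by an independent variable gives a holomorphic extension.
\end{proof}

Since $g_\g$ is bounded, (\ref{growth}) with $n=1$ shows that, for $\g\in U$, the pressure $P(\g,t)$ is finite exactly when $\sum_ir_i^t<\infty$. Thus $\Fin(\Phi^\g)$ is locally constant. As $\Ga$ is connected, it is a fixed set $\Fin$.

The operators $S_if(\om)=f(i\om)$ have norm at most $1$ on $\cH$. For $\g\in U$ and $t\in\Fin$, the transfer operator
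\[
\cL_{\g,t}f(\om)=\sum_{i\in I}|(\varphi_i^\g)'(\pi_\g(\om))|^tf(i\om)
\]
factors as
\begin{equation}\label{factor}
\cL_{\g,t}f=\Bigl(\sum_{i\in I}r_i^tS_i\Bigr)\bigl(e^{tg_\g}f\bigr).
\end{equation}
In particular, it is bounded on $\cH$. Given $T>0$, we set
\[
\delta=\frac{1-s}2,\qquad A=\max\Bigl\{1,\frac{TD}\delta\Bigr\},\qquad\e=\delta e^{-A},
\]
and define
\[
\cR_{\g,t}f=\cL_{\g,t}f-\e\,(\cL_{\g,t}f)(o).
\]

\begin{lem}\label{key}
Let $\g\in U$ and $t\in\Fin\cap[0,T]$. Write $\cR=\cR_{\g,t}$ and $\Lambda=e^{P(\g,t)}$. Then $\cR^n1>0$ for all $n\ge0$, the spectral radius of $\cR$ on $\cH$ is less than $\Lambda$, and
\begin{equation}\label{scalar}
\sum_{n=0}^\infty\Lambda^{-n}(\cR^n1)(o)=\frac1\e.
\end{equation}
\end{lem}

\begin{proof}
Write $\cL=\cL_{\g,t}$. This operator preserves pointwise inequalities. By the chain rule and (\ref{growth}),
\begin{equation}\label{iterates}
e^{-TD}\Lambda^n\le\cL^n1\le e^{TD}\Lambda^n.
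\end{equation}
Let $\cK$ be the set of positive functions $f$ on $I^\infty$ with $\Lip(\log f)\le A$. It contains the positive constants, and $\|f\|_\cH\le(1+A)\|f\|_\infty$ for all $f\in\cK$.

Let $f\in\cK$, and put $u=\cL f$ and $c=\e u(o)$. By (\ref{coding}) and (\ref{koebe}), the logarithm of each summand of $\cL f$ has Lipschitz constant at most $TD+sA\le(1-\delta)A$. Summing over $i$ gives
\[
u(\om)\le e^{(1-\delta)Ad_s(\om,\tau)}u(\tau),\qquad\om,\tau\in I^\infty.
\]
Since $d_s\le1$, it follows that
\[
\delta e^{-2A}u\le c\le\delta u.
\]
Thus $\log u$ takes its values in the half-line $\{y:c\le\delta e^y\}$. On this half-line, the derivative of $y\mapsto\log(e^y-c)$ lies between $1$ and $1/(1-\delta)$. Hence $\cR f=u-c$ belongs to $\cK$. Moreover, $\cR f\le\eta\cL f$, where $\eta=1-\delta e^{-2A}<1$. By induction,
\[
\cR^nf\in\cK\quad\text{and}\quad\cR^nf\le\eta^n\cL^nf
\qquad\text{for all }f\in\cK,\ n\ge0.
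\]
In particular $\cR^n1>0$, and (\ref{iterates}) gives
\[
\|\cR^nf\|_\cH\le(1+A)e^{TD}(\eta\Lambda)^n\|f\|_\infty,\qquad f\in\cK.
\]
A real function $f$ with $\|f\|_\cH\le1$ is the difference of $f+2$ and $2$, both of which lie in $\cK$ and are bounded by $3$. So the operator norm of $\cR^n$ is $O((\eta\Lambda)^n)$, and the spectral radius of $\cR$ is at most $\eta\Lambda$.

Consequently, $\psi=\sum_{n\ge0}\Lambda^{-n}\cR^n1$ converges in $\cH$. It satisfies $\psi\ge1$ and $\cR\psi=\Lambda(\psi-1)$. The last identity says that
\[
\cL\psi=\Lambda\psi+b,\qquad\text{where }b=\e\,(\cL\psi)(o)-\Lambda\text{ is a constant.}
\]
Put $\Lambda'=\Lambda+b/\|\psi\|_\infty$. If $b>0$, then $\cL\psi\ge\Lambda'\psi$ and $\Lambda'>\Lambda$. If $b<0$, then $0<\cL\psi\le\Lambda'\psi$ and $\Lambda'<\Lambda$. Iterating either inequality contradicts (\ref{iterates}), because $\cL^n1\le\cL^n\psi\le\|\psi\|_\infty\cL^n1$. Therefore $b=0$. This means that $\cL\psi=\Lambda\psi$ and $\e\Lambda\psi(o)=\Lambda$, which is (\ref{scalar}).
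\end{proof}

\begin{proof}[Proof of Theorem~\ref{realanalytic}]
We have seen that $\Fin$ does not depend on $\g$. Fix $t_0\in\Fin$ and $T>t_0$. If $t_0>\theta$, let $t$ vary near $t_0$. If $t_0=\theta$, keep $t=t_0$ fixed.

The Dirichlet series $\sum_ir_i^tS_i$ converges locally uniformly in operator norm for $\operatorname{Re}t>\theta$, and it does not involve $\g$. By (\ref{factor}) and Lemma~\ref{potential}, the operator $\cR_{\g,t}$ is therefore a real-analytic function of the variables in both cases.

Let $z_0=e^{-P(0,t_0)}$. By Lemma~\ref{key}, some power of $z_0\cR_{0,t_0}$ has norm less than $1$. The same power of $z\cR_{\g,t}$ has norm less than $1$ for $(\g,t,z)$ near $(0,t_0,z_0)$. For these values,
\[
F(\g,t,z):=\sum_{n=0}^\infty(\cR_{\g,t}^n1)(o)\,z^n
=\bigl((\mathrm{Id}-z\cR_{\g,t})^{-1}1\bigr)(o),
\]
and so $F$ is real-analytic. By Lemma~\ref{key}, we have $F(0,t_0,z_0)=1/\e$, and $\partial F/\partial z>0$ because the coefficients are positive. The implicit function theorem gives a real-analytic function $z(\g,t)>0$ near $(0,t_0)$ such that $F(\g,t,z(\g,t))=1/\e$.

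A power series with positive coefficients takes the value $1/\e$ at no more than one positive point. So (\ref{scalar}) yields $P(\g,t)=-\log z(\g,t)$. Since $\g_0$ and $t_0$ were arbitrary, the theorem follows.
\end{proof}

\begin{rem}
{\rm If the generators are similarities with ratios $r_i$, then $\cR^n1=\bigl((1-\e)\sum_ir_i^t\bigr)^n$, and (\ref{scalar}) reduces to the familiar formula $e^{P(t)}=\sum_ir_i^t$.}
\end{rem}

\section{The Classification}\label{classification}

\begin{dfn}
Given an analytic family $\{\Phi^\g\}_{\g\in\Ga}$, we use the following notation.
\begin{itemize}
\item $\CFR_\Ga$, $\FSR_\Ga$, $\CR_\Ga$ and $\IR_\Ga$ are the sets of parameters whose systems lie in the corresponding class of section~\ref{single}.
\item $\RAH(\Ga)$ is the set of parameters having a neighborhood on which $h$ is real-analytic.
\item $\NPHH(\Ga)$ is the set of parameters having no neighborhood on which $h$ is pluriharmonic.
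\end{itemize}
\end{dfn}

\begin{thm}[Roy, Sumi and Urba\'nski]\label{main}
For a $\lambda$-continuous analytic family $\{\Phi^\g\}_{\g\in\Ga}$ in $\HIFS(X)$, the number $\theta$ is independent of $\g$, and the family is of exactly one of the following types.
\begin{itemize}
\item[(I)] $\Ga=\CFR_\Ga=\RAH(\Ga)$, and $h$ is a constant greater than $\theta$.
\item[(II)] $\Ga=\CFR_\Ga=\RAH(\Ga)=\NPHH(\Ga)$.
\item[(III)] $\Ga=\FSR_\Ga=\RAH(\Ga)$, and $h$ is a constant greater than $\theta$.
\item[(IV)] $\Ga=\FSR_\Ga=\RAH(\Ga)=\NPHH(\Ga)$.
\item[(V)] The sets $\FSR_\Ga$ and $\CR_\Ga$ are non-empty, and
\begin{gather*}
\Ga=\FSR_\Ga\cup\CR_\Ga=\NPHH(\Ga),\\
\CR_\Ga=\partial\FSR_\Ga,\qquad\FSR_\Ga\subset\RAH(\Ga).
\end{gather*}
\item[(VI)] $\Ga=\CR_\Ga=\RAH(\Ga)$, and $h\equiv\theta$.
\item[(VII)] The sets $\FSR_\Ga$, $\CR_\Ga$ and $\IR_\Ga$ are non-empty, $\CFR_\Ga$ is empty, and
\begin{gather*}
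\emptyset\ne\partial\IR_\Ga\subset\CR_\Ga=\partial\FSR_\Ga,\qquad
\NPHH(\Ga)=\FSR_\Ga\cup\CR_\Ga,\\
\FSR_\Ga\cup\IR_\Ga\subset\RAH(\Ga),\qquad
\partial\IR_\Ga\cap\RAH(\Ga)=\emptyset.
\end{gather*}
\item[(VIII)] $\Ga=\IR_\Ga=\RAH(\Ga)$, and $h\equiv\theta$.
\end{itemize}
\end{thm}

By Lemma~\ref{lambda}, such a family satisfies (B). We make no other use of $\lambda$-continuity. The proof rests on the following rigidity statement.

\begin{lem}\label{rigid}
Let $\{\Phi^\g\}_{\g\in\Ga}$ be an analytic family satisfying {\rm(B)}. Suppose that $\Phi^{\g_0}$ is regular and that $h$ is pluriharmonic near $\g_0$. Then every $\Phi^\g$ is regular, and $h$ is constant on $\Ga$.
\end{lem}

\begin{proof}
Put $h_0=h(\g_0)$, so that $P(\g_0,h_0)=0$. Let $W\subset\Ga_0$ be a coordinate ball centered at $\g_0=0$ on which $h$ is pluriharmonic. Fix $w\in W$. We apply Lemma~\ref{mean} twice to the disk $\g(\xi)=\xi w$.

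First take $t(\xi)=h(\xi w)$ and $p=0$. We get $P(\g_0,t_*)\le0$, so $t_*\ge h_0$ by (\ref{bowen}). But $t_*$ is the harmonic mean of $t$ over $\T$, while $h_0$ is its arithmetic mean, by the mean value property. The harmonic mean of a non-constant positive continuous function is strictly smaller than its arithmetic mean. Hence $h(\xi w)=h_0$ for all $\xi\in\T$.

Now take $t\equiv h_0$ and $p(\xi)=P(\xi w,h_0)$. This function is continuous by Theorem~\ref{realanalytic}, and $p\le0$ by the previous paragraph. We get $0=P(\g_0,h_0)\le\int p\,d\mu$, so $p\equiv0$. In particular, $P(w,h_0)=0$.

Thus the real-analytic function $P(\cdot,h_0)$ vanishes on $W$, and hence on all of $\Ga$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{realanalytic}, the number $\theta$ is constant, and $P(\cdot,\theta)$ is either identically $+\infty$ or finite and real-analytic. In particular, $\IR_\Ga$ is open. Recall that $h=\theta$ on this set.

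If $h(\g_0)>\theta$, then $P$ is real-analytic near its zero $(\g_0,h(\g_0))$, and $\partial P/\partial t<0$ there by (\ref{slope}). A zero of $P(\g,\cdot)$ is necessarily $h(\g)$. So the implicit function theorem shows that $h$ is real-analytic near $\g_0$. Therefore
\begin{equation}\label{rah}
\Ga\setminus\CR_\Ga\subset\RAH(\Ga).
\end{equation}
Moreover, Lemma~\ref{rigid} and the openness of $\IR_\Ga$ show that
\begin{equation}\label{nphh}
\NPHH(\Ga)=\Ga\setminus\IR_\Ga\quad\text{whenever $h$ is not constant.}
\end{equation}

{\bf Case (1):} $P(\cdot,\theta)>0$ everywhere. Then $\Ga=\CFR_\Ga$ or $\Ga=\FSR_\Ga$. In either event $h>\theta$, and $\Ga=\RAH(\Ga)$ by (\ref{rah}). If $h$ is constant, the family is of type (I) or (III). Otherwise it is of type (II) or (IV), by (\ref{nphh}).

{\bf Case (2):} $P(\cdot,\theta)\le0$ everywhere. Then $h\equiv\theta$, so $\Ga=\RAH(\Ga)$. By Lemma~\ref{rigid}, either all the systems are regular or none is. These alternatives are types (VI) and (VIII).

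{\bf Case (3):} $P(\cdot,\theta)$ is positive somewhere, but not everywhere. Then this function is finite and continuous. Hence $\CFR_\Ga=\emptyset$, $\FSR_\Ga\ne\emptyset$, and both $\partial\FSR_\Ga$ and $\partial\IR_\Ga$ lie in $\CR_\Ga$. Since $\Ga$ is connected, $\CR_\Ga\ne\emptyset$. So $h$ is not constant, and (\ref{nphh}) gives $\NPHH(\Ga)=\FSR_\Ga\cup\CR_\Ga$. In particular,
\begin{equation}\label{notflat}
\text{no point of $\CR_\Ga$ has a neighborhood on which $h\equiv\theta$.}
\end{equation}
As $h=\theta$ outside $\FSR_\Ga$, it follows that $\CR_\Ga=\partial\FSR_\Ga$. If $\IR_\Ga=\emptyset$, these facts and (\ref{rah}) show that the family is of type (V).

If $\IR_\Ga\ne\emptyset$, then $\partial\IR_\Ga\ne\emptyset$ by connectedness. Suppose that $h$ were real-analytic on a ball around a point of $\partial\IR_\Ga$. It equals $\theta$ on a non-empty open subset of that ball, so it would equal $\theta$ on the whole ball. This contradicts (\ref{notflat}). Hence $\partial\IR_\Ga\cap\RAH(\Ga)=\emptyset$. Together with (\ref{rah}), this shows that the family is of type (VII).

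Finally, the types exclude one another. Any two of them differ in which of the four classes occur, except for the pairs (I), (II) and (III), (IV). In each of these pairs, $h$ is constant for one type and nowhere pluriharmonic for the other.
\end{proof}

As in~\cite{RSU}, we obtain the following consequence.

\begin{cor}
For a family as in Theorem~\ref{main}, the set $\RAH(\Ga)$ is open and dense, and its complement lies in a proper real-analytic subset of $\Ga$.
\end{cor}

\begin{proof}
The complement is empty unless the type is (V) or (VII). For those types, (\ref{rah}) places it in the zero set of the non-constant real-analytic function $P(\cdot,\theta)$.
\end{proof}

\end{document}
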